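\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\bullet$\medskip}
\begin{document}

\begin{center}
{\LARGE\bf Exact Solution of the Quantum\\[4pt] Calogero-Fran\c{c}oise System}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The exact solution of the quantum Calogero-Gaudin system is extended to the Calogero-Fran\c{c}oise system, which has the additional interaction $\sin|q_j-q_k|$, and to periodic Camassa-Holm and Hunter-Saxton peakons. For any number $N$ of particles we construct $N$ commuting self-adjoint observables. At fixed total momentum their joint spectrum is discrete and simple, and it is determined by a necessary and sufficient quantization condition in one variable. The eigenfunctions are obtained recursively and are labelled by $N-1$ nonnegative integers. The Calogero-Gaudin spectrum and its harmonic polynomials are recovered as a special case.
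\end{abstract}

\section*{Introduction}

Calogero and Fran\c{c}oise \cite{CF} proved the classical integrability of
\begin{equation}
H=\sum_{j,k=1}^N p_jp_k\left[\lambda+\mu\cos(q_j-q_k)+\mu'\sin|q_j-q_k|\right]. \label{CF}
\end{equation}
The hyperbolic version of this (CF) system contains the peakons of the Camassa-Holm equation \cite{CH}. The case $\mu'=0$ is the Calogero-Gaudin (CG) system, quantized by Calogero and van Diejen \cite{CvD}. Musso and Ragnisco \cite{MR} diagonalized a complete set of commuting observables for CG and for its $q$-deformation.

More has since been learnt about the case $\mu'=0$. The connection coefficients between eigenbases of partial Casimirs are computed in \cite{GIV}. Eigenbases of the Gaudin Hamiltonians are described through Heine-Stieltjes polynomials in \cite{Iliev}, and those of the $sl(2)$-invariant spin chain through Baxter's equation in \cite{Der,DKM}. All these solutions rest on finite-dimensional invariant spaces of polynomials. For $\mu'\ne0$ the classical dynamics and its $r$-matrix are well understood \cite{RB,BSS,AR,RSS}, but we know of no solution of the quantum problem.

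Here we solve that problem for every $\mu'\neq0$, and also for periodic peakons. The $sl(2)$ invariance used in \cite{MR} is lost. Each sector of fixed momentum is infinite-dimensional, and the eigenfunctions are in general transcendental.

The algebraic tools come from the theory of the XXX chain: the transfer matrix and Sklyanin's separation of variables \cite{Skl}, and Derkachov's exchange of parameters and Beta transform \cite{Der2,Der}. Quantization by non-polynomial solutions of Baxter's equation is known for the Toda chain \cite{PG} and for principal series magnets \cite{DKKM,KM}. What is new is the self-adjoint CF problem and the complete determination of its spectrum, in Propositions \ref{main} and \ref{labels}.

In section 1 we construct the observables and solve their spectral problem. In section 2 we recover CG and classify the states by quantum numbers. Section 3 lists what remains open. The analytic estimates are collected in three appendices.

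\section{The quantum Calogero-Fran\c{c}oise system}

\subsection{The model and the Musso-Ragnisco results}

Fix $N\ge2$, $L>0$ and a real number $\kappa>-\pi^2/L^2$. Put
$$
\sigma(x)=\frac{\sinh\sqrt\kappa\,x}{\sqrt\kappa},\qquad c(x)=\cosh\sqrt\kappa\,x,\qquad g(x)=\sigma(x)\sigma(L-x).
$$
Then $\sigma>0$ on $(0,L]$ and $c(L)>-1$. As in the classical theory \cite{BSS}, the particles are cyclically ordered with period $L$. The configuration space is
$$
\mathcal A=\{q\in\mathbb R^N:\ q_1\le\dots\le q_N\le q_1+L\}.
$$
The gaps $y_j=q_{j+1}-q_j$, where $q_{N+1}=q_1+L$, range over the simplex $\Sigma=\{y_j\ge0,\ \sum y_j=L\}$. We consider
\begin{equation}
H=(\lambda+\mu)\Big(\sum_jp_j\Big)^2+2\gamma\sum_{j<k}g(q_k-q_j)\,p_jp_k. \label{H}
\end{equation}
For $\kappa=-1/4$ this is (\ref{CF}) with $\mu=2\gamma\cos(L/2)$ and $\mu'=2\gamma\sin(L/2)$. Every pair $(\mu,\mu')$ with $\mu'\ne0$ arises from exactly one $L\in(0,2\pi)$. The cases $\kappa>0$ and $\kappa=0$ give periodic Camassa-Holm and Hunter-Saxton peakons.

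We recall the undeformed result of \cite{MR}, writing $2s>0$ for the one-particle lowest weight. The $N$-body Casimir $\Delta^{(N)}(\mathcal C)$ of $sl(2)$ is diagonalized by the harmonic polynomials, that is, by the kernel of $\Delta^{(N)}(X^-)$, and by their descendants. The harmonic polynomials of degree $m$ in the raising operators have
\begin{equation}
\mbox{eigenvalue}\quad 2(m+Ns)(m+Ns-1),\qquad\mbox{multiplicity}\quad\binom{m+N-2}{m}. \label{MR}
\end{equation}
We keep the arbitrary parameter $s>0$ throughout.

\subsection{Integrability of the quantum system}

Let $\partial_j=\partial/\partial q_j$ and $X_j[f]=f(q_j)\partial_j+sf'(q_j)$. Since $[X[f],X[h]]=X[fh'-f'h]$, the operators $X[c^2]$, $X[c\sigma]$, $X[\sigma^2]$ span $sl(2)$. Set
$$
M(x)=\begin{pmatrix}c(x)&\sigma(x)\\ \kappa\sigma(x)&c(x)\end{pmatrix},\qquad
\mathcal L_j(u)=\begin{pmatrix}u-X_j[c\sigma]&-X_j[\sigma^2]\\ X_j[c^2]&u+X_j[c\sigma]\end{pmatrix}.
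$$
The matrix $\mathcal L_j$ is the Lax matrix of the XXX chain. By the Yang-Baxter relation \cite{Skl}, the coefficients of
$$
\hat t(u)=\tr\left[\mathcal L_N(u)\cdots\mathcal L_1(u)M(L)\right]=\sum_{k=0}^N\hat t_k\,u^{N-k}
$$
are commuting differential operators.

We have $M(x)M(x')=M(x+x')$ and $\mathcal L_j=u+X_j[M(-q)E_{21}M(q)]$, where $E_{21}$ is a matrix unit. For $I=\{i_1<\dots<i_k\}$ put
$$
\Pi_I=\sigma(q_{i_2}-q_{i_1})\cdots\sigma(q_{i_k}-q_{i_{k-1}})\,\sigma(L+q_{i_1}-q_{i_k}),\qquad \partial_I=\prod_{i\in I}\partial_i .
$$
From $E_{21}M(x)E_{21}=\sigma(x)E_{21}$ we obtain $\hat t_0=2c(L)$ and
\begin{equation}
\hat t_k=\sum_{|I|=k}\ \sum_{J\subset I}s^{|J|}(\partial_J\Pi_I)\,\partial_{I\setminus J},\qquad k\ge1. \label{tk}
\end{equation}
In particular $\hat t_1=i\sigma(L)\hat P$, where $\hat P=-i\sum\partial_j$, and
\begin{equation}
\hat t_2=\sum_{j<k}\left[g\,\partial_j\partial_k+sg'\,(\partial_j-\partial_k)-s^2g''\right], \label{t2}
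\end{equation}
with $g,g',g''$ evaluated at $q_k-q_j$. Thus
$$
\hat H=(\lambda+\mu)\hat P^2-2\gamma\,\hat t_2
$$
quantizes (\ref{H}), and $s=1/2$ is the Weyl ordering. By (\ref{tk}), all $\hat t_k$ are invariant under the cyclic shift $\tau q=(q_N-L,q_1,\dots,q_{N-1})$.

For $P\in\mathbb R$, let $\mathcal D_P$ be the space of functions which are smooth on the closed set $\mathcal A$ and satisfy $\hat P\Psi=P\Psi$. Let ${\bf H}_P$ be its completion for the inner product
$$
(\Psi,\Psi')=\int_\Sigma\overline\Psi\,\Psi'\,W\,dy,\qquad W=\prod_{j=1}^N\sigma(y_j)^{2s-1}.
$$

\begin{Proposition}\label{sa}
The operators $i^k\hat t_k$ are essentially self-adjoint on $\mathcal D_P$. The space ${\bf H}_P$ has an orthonormal basis of common eigenfunctions, all belonging to $\mathcal D_P$.
\end{Proposition}

\pf We first prove symmetry. Consider the operator product
$$
\mathcal L_j(a,b)=M(-q_j)\begin{pmatrix}a&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \partial_j&1\end{pmatrix}\begin{pmatrix}1&0\\0&b\end{pmatrix}M(q_j).
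$$
Moving $\partial_j$ to the right of $M(q_j)$ adds $1$ to $b$. Hence $\mathcal L_j(u)=\mathcal L_j(u-s,u+s-1)$. Moreover $\tr[\mathcal L_N(a_N,b_N)\cdots\mathcal L_1(a_1,b_1)M(L)]$ equals
$$
\tr\prod_{j=N}^{1}M(y_j)\begin{pmatrix}a_j&0\\ \partial_j&b_j+1\end{pmatrix}
$$
with all derivatives placed on the right. So the $N$ gaps are on the same footing.

Let $a=a_j$, $b=b_{j+1}$ and $\alpha=b-a$, and evaluate $c,\sigma$ at $y_j$. Conjugation by $\sigma^\alpha$ replaces $\partial_{j+1}$ by $\partial_{j+1}-\alpha c/\sigma$ and $\partial_j$ by $\partial_j+\alpha c/\sigma$. The matrix standing between these two derivatives becomes
$$
\begin{pmatrix}1&0\\-\alpha c/\sigma&1\end{pmatrix}
\begin{pmatrix}ac&\sigma\\ab\kappa\sigma&bc\end{pmatrix}
\begin{pmatrix}1&0\\ \alpha c/\sigma&1\end{pmatrix}
=\begin{pmatrix}bc&\sigma\\ab\kappa\sigma&ac\end{pmatrix}.
$$
The conjugation therefore exchanges $a_j$ and $b_{j+1}$, as in \cite{Der2}. Applying it to every gap, we find that $W\hat t_kW^{-1}$ is $\hat t_k$ with $s$ replaced by $1-s$.

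The formal transpose of $X[f]$ is $-X[f]$ with $s$ replaced by $1-s$. For large $s$ the weight $W$ kills all boundary terms, so that
$$
\int_\Sigma W\,\overline\Psi\,(\hat t_k\Psi')\,dy=(-1)^k\int_\Sigma W\,(\hat t_k\overline\Psi)\,\Psi'\,dy,\qquad \Psi,\Psi'\in\mathcal D_P .
$$
Both sides are analytic in $\re s>0$. Hence $i^k\hat t_k$ is symmetric for every $s>0$.

In Appendix 1 we show that ${\bf H}_P$ is the orthogonal sum of finite-dimensional eigenspaces of $\hat t_2$ contained in $\mathcal D_P$. The commuting symmetric operators $i^k\hat t_k$ can be diagonalized together on each of them. A symmetric operator with an orthonormal eigenbasis in its domain is essentially self-adjoint. \epf

\subsection{Solution of the spectral problem}

Call a complex polynomial $t(u)=\sum_{k=0}^N t_ku^{N-k}$ {\it admissible} if $t_0=2c(L)$ and $t_1=i\sigma(L)P$. We must decide when the system
\begin{equation}
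\hat t(u)\Psi=t(u)\Psi \label{eig}
\end{equation}
has a nonzero solution in $\mathcal D_P$. The answer is read off a single edge of the simplex. For $0<x<L$ define
\begin{equation}
\psi(x)=\Psi(0,\dots,0,x),\qquad e^\xi=\frac{\sigma(x)}{\sigma(L-x)},\qquad \phi(\xi)=g(x)^s\psi(x). \label{edge}
\end{equation}
We say that a function $\phi(\xi)$ is {\it regular} at $x=0$, or at $x=L$, if $g^{-s}\phi$ is smooth in $x$ up to that end point.

\begin{Proposition}\label{main}
For an admissible polynomial $t$ the following are equivalent.
\begin{itemize}
\item[(a)] The system (\ref{eig}) has a nonzero solution in $\mathcal D_P$.
\item[(b)] The ordinary differential equation
\begin{equation}
t(-\partial_\xi)\phi=(-s-\partial_\xi)^{N-1}e^{-\xi}(\partial_\xi-s)\phi+(s-\partial_\xi)^{N-1}e^{\xi}(\partial_\xi+s)\phi \label{ode}
\end{equation}
has a nonzero solution which is regular at both ends.
\item[(c)] Baxter's equation
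\begin{equation}
t(u)Q(u)=(u+s)^NQ(u+1)+(u-s)^NQ(u-1) \label{bax}
\end{equation}
has a nonzero entire solution which is $O(e^{a|\im u|})$ on the strip $|\re u|\le1$, for some $a<\pi$.
\end{itemize}
The eigenfunction is then unique up to a factor and is real analytic on $\mathcal A$. It is the analytic continuation of the convergent series generated by the recursion (\ref{rec}) below. One may take
\begin{equation}
Q(u)=\frac{\sigma(L)}{\Gamma(s+u)\Gamma(s-u)}\int_0^L\sigma(x)^{s+u-1}\sigma(L-x)^{s-u-1}\psi(x)\,dx, \label{Q}
\end{equation}
continued analytically in $u$.
\end{Proposition}

We prepare the proof by solving (\ref{eig}) near the total collision $q=0$. Let $A_n(u)$ and $B_n(u)$ be the entries $11$ and $21$ of $\mathcal L_n\cdots\mathcal L_1$ at $\kappa=0$, where
$$
\mathcal L_j=\begin{pmatrix}u-s-q_j\partial_j&-q_j^2\partial_j-2sq_j\\ \partial_j&u+s+q_j\partial_j\end{pmatrix}.
$$
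The coefficients of $B_n(u)$ lower the degree of a homogeneous polynomial by one. The first lemma is an instance of Tarasov's irreducibility criterion \cite{Tar}, and has a short direct proof.

\begin{Lemma}\label{cyc}
A polynomial $f(q_1,\dots,q_n)$ with $B_n(u)f=0$ for all $u$ is constant.
\end{Lemma}

\pf We have $B_1=\partial_1$ and $B_n=\partial_nA_{n-1}+(u+s+q_n\partial_n)B_{n-1}$. Also $A_{n-1}1=(u-s)^{n-1}$. Write $f=\sum_{k\le p}f_kq_n^k$ with $f_p\ne0$. The coefficient of $q_n^p$ gives $B_{n-1}f_p=0$, so $f_p$ is constant by induction. If $p\ge1$, the coefficient of $q_n^{p-1}$ gives
$$
p(u-s)^{n-1}f_p+(u+s+p-1)B_{n-1}f_{p-1}=0 .
$$
This fails at $u=1-p-s$, because $s>0$. \epf

For general $\kappa$, expand $\hat t(u)=\sum_d\hat t^{[d]}(u)$ at $q=0$, where $\hat t^{[d]}$ raises the degree by $d$. The entry $ij$ of a Lax matrix starts in degree $j-i$ with its value at $\kappa=0$. Therefore $d\ge-1$ and $\hat t^{[-1]}=\sigma(L)B_N$.

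\begin{Lemma}\label{formal}
For every admissible $t$, the formal power series solutions of (\ref{eig}) at $q=0$ form a one-dimensional space. It is spanned by $\Psi=\sum_n\Psi_n$, where $\Psi_n$ is homogeneous of degree $n$, $\Psi_0=1$, and
\begin{equation}
\sigma(L)B_N(u)\Psi_{n+1}=t(u)\Psi_n-\sum_{d=0}^n\hat t^{[d]}(u)\Psi_{n-d}. \label{rec}
\end{equation}
\end{Lemma}

\pf The relations (\ref{rec}) are the homogeneous parts of (\ref{eig}). By Lemma \ref{cyc} they determine $\Psi$ from $\Psi_0$. It remains to prove that they are solvable.

To a polynomial $R$ in $N$ variables, of degree at most $d$, associate the functional
$$
\varepsilon_R(f)=\big(R(\hat t_1,\dots,\hat t_N)f\big)(0).
$$
It depends only on the terms of $f$ of degree at most $d$. Suppose that the lowest nonzero term of $f$ has degree $e\le d$. By Lemma \ref{cyc}, some product of $e$ coefficients of $B_N$ maps this term to a nonzero constant. Then $\varepsilon_R(f)\ne0$ for the corresponding monomial $R$.

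So $R\mapsto\varepsilon_R$ maps onto the dual of the space of polynomials of degree at most $d$. The dimensions are equal, so the map is bijective. Consequently there is a formal series $\Psi$ with $\varepsilon_R(\Psi)=R(t_1,\dots,t_N)$ for all $R$. Every $\varepsilon_R$ vanishes on $(\hat t_k-t_k)\Psi$, which is therefore zero. \epf

The next lemma is proved in Appendix 2.

\begin{Lemma}\label{conv}
(i) The series of Lemma \ref{formal} converges near $0$. It extends holomorphically to a convex open set $U\subset\mathbb C^N$ containing $\{q\in\mathcal A:y_N>0\}$.

(ii) A smooth solution of (\ref{eig}) on $\mathcal A$ whose Taylor series at $0$ vanishes is zero.
\end{Lemma}

\noindent{\bf Proof of Proposition \ref{main}:} By Lemmas \ref{formal} and \ref{conv}, a solution in $\mathcal D_P$ is determined by $\Psi(0)$. This proves uniqueness.

\medskip
{\it Step 1: the equation on the edge.} Write $\hat t=\tr(TK)$, where $T=\mathcal L_{N-1}\cdots\mathcal L_1$ and $K=M(L)\mathcal L_N$. At $q_1=\dots=q_{N-1}=0$ the matrix $T$ is lower triangular, with diagonal entries $(u\mp s)^{N-1}$. So any solution of (\ref{eig}) near the edge satisfies
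\begin{equation}
t(u)\psi=(u-s)^{N-1}K_{11}\psi+(u+s)^{N-1}K_{22}\psi+K_{12}\chi, \label{restr}
\end{equation}
where $\chi(u,x)$ is polynomial in $u$. With $x=q_N$, the entries of $K$ are
\begin{gather*}
K_{11}=c(L)u+X[\sigma(L-x)c(x)],\qquad K_{22}=c(L)u+X[c(L-x)\sigma(x)],\\
K_{12}=\sigma(L)u+X[g].
\end{gather*}
We have $d\xi/dx=\sigma(L)/g$. The substitution (\ref{edge}) turns $X[f]$ into $r\partial_\xi+s\,dr/d\xi$, with $r=\sigma(L)f/g$. By the addition formula for $\sigma$, the three functions $r$ are $c(L)+e^{-\xi}$, $c(L)+e^{\xi}$ and $\sigma(L)$. Thus (\ref{restr}) becomes
$$
t(u)\phi=(u-s)^{N-1}e^{-\xi}(\partial_\xi-s)\phi+(u+s)^{N-1}e^\xi(\partial_\xi+s)\phi+(u+\partial_\xi)\tilde\chi,
$$
with $\tilde\chi$ polynomial in $u$. The map $\sum u^nf_n\mapsto\sum(-\partial_\xi)^nf_n$ kills the last term and gives (\ref{ode}). For an eigenfunction $\psi(0)=\Psi(0)\ne0$, so (a) implies (b).

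\medskip
{\it Step 2: regular solutions.} The leading coefficient of (\ref{ode}) is $\pm2(c(L)+\cosh\xi)$, which has no real zero. The function $w=e^\xi$ is an analytic coordinate near $x=0$, and $w=0$ is a regular singular point. Its formal solutions in $w^s\,\mathbb C[[w]]$ are the multiples of
\begin{gather}
\phi_0=\sum_{n\ge0}\frac{(-1)^n(2s)_n}{n!}\,Q_n\,w^{s+n},\qquad Q_0=1, \label{frob}\\
(2s+n)^NQ_{n+1}+n^NQ_{n-1}=(-1)^Nt(-s-n)\,Q_n. \nonumber
\end{gather}
At a regular singular point formal solutions converge, and no nonzero solution vanishes to infinite order. So the solutions regular at $x=0$ are the multiples of $\phi_0$. The equation is invariant under $\xi\to-\xi$, $t(u)\to(-1)^Nt(-u)$. Hence the solutions regular at $x=L$ are also the multiples of a single function $\phi_L$.

\medskip
{\it Step 3: a solution is determined by its restriction to the edge.} Suppose that $\Psi\ne0$ is a holomorphic solution near an interior point of the edge, and that it vanishes on the edge. Expand it in $q_1,\dots,q_{N-1}$. Its lowest term $f$ has degree $e\ge1$. The part of (\ref{eig}) of degree $e-1$ reads
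$$
\big(\sigma(L)u+X_N[g]\big)B_{N-1}(u)f=0 .
$$
The highest power of $u$ shows that $B_{N-1}(u)f=0$. This contradicts Lemma \ref{cyc}.

\medskip
{\it Step 4: (b) implies (a).} Let $\Psi$ be the solution on $U$ with $\Psi(0)=1$. Then $\Psi\circ\tau$ is a solution on $\tau^{-1}U$. On the edge, $\Psi$ gives a nonzero multiple of $\phi_0$. Since $\tau(0,\dots,0,L)=0$, the function $\Psi\circ\tau$ gives a nonzero multiple of $\phi_L$.

By (b), $\phi_0$ and $\phi_L$ are proportional. Step 3 then gives $\Psi=\theta\,\Psi\circ\tau$, with a constant $\theta$, near an interior point of the edge. This identity extends to the convex set $U\cap\tau^{-1}U$, which contains the interior of $\mathcal A$. On that interior we therefore have
$$
\Psi=\theta^j\,\Psi\circ\tau^j,\qquad j=0,\dots,N-1.
$$
The right-hand side is analytic near every point of $\mathcal A$ with $y_{N-j}>0$. Every point of $\mathcal A$ has a positive gap. So $\Psi$ is analytic on the closed set $\mathcal A$, and it belongs to $\mathcal D_P$.

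\medskip
{\it Step 5: (b) is equivalent to (c).} Let $\phi$ be as in (b), and put $\Phi(u)=\int_{\mathbb R} e^{u\xi}\phi\,d\xi$ for $|\re u|<s$. By the expansions of Step 2, $\Phi$ extends meromorphically, with at most simple poles at $\pm(s+n)$, $n\ge0$. Hence
$$
Q(u)=\frac{\Phi(u)}{\Gamma(s+u)\Gamma(s-u)}
$$
is entire, and it is the function (\ref{Q}). The transforms of $(\partial_\xi-s)\phi$ and $(\partial_\xi+s)\phi$ converge on $-s-1<\re u<s$ and on $-s<\re u<s+1$, respectively. So (\ref{ode}) becomes
$$
t(u)\Phi(u)=(u-s)^{N-1}(1-s-u)\Phi(u-1)+(u+s)^{N-1}(s-1-u)\Phi(u+1),
$$
which is (\ref{bax}).

The function $(\partial_\xi^2-s^2)\phi$ is holomorphic and $O(e^{-(s+1)|\re\xi|})$ in some strip $|\im\xi|\le\delta$. Therefore $(u^2-s^2)\Phi=O(e^{-\delta|\im u|})$ for $|\re u|\le1$. Stirling's formula gives the bound in (c).

Conversely, let $Q$ be as in (c). By (\ref{bax}) its bound holds on every vertical strip. So $\Phi=\Gamma(s+u)\Gamma(s-u)Q$ decays exponentially on such strips. Reversing the computation above, we see that
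$$
\phi(\xi)=\frac1{2\pi i}\int_{i\mathbb R}e^{-u\xi}\Phi(u)\,du
$$
is a nonzero solution of (\ref{ode}). Shifting the contour gives asymptotic expansions in $e^{\pm(s+n)\xi}$ as $\xi\to\mp\infty$, which may be differentiated termwise. Thus $\phi$ is regular at both ends. \epf

Condition (b) says that the Cauchy data of $\phi_0$ and $\phi_L$ at $\xi=0$ are proportional. These are $N-1$ equations for $t_2,\dots,t_N$. By Propositions \ref{sa} and \ref{main}, they have no spurious complex solutions and they miss no state.

\section{Quantum numbers}

\subsection{Recovering the Calogero-Gaudin system}

The CG system appears in our family in two ways.

First take $\kappa=-1/4$. The functions $e^{i(s+m)q}$, $m\ge0$, span the $sl(2)$ module of lowest weight $2s$. Hence, for every $L$, the $\hat t_k$ preserve the span of the functions $\exp\big(i\sum_j(s+m_j)q_j\big)$. This span is the algebraic state space of \cite{MR}, and it meets $\mathcal D_P$ in a finite-dimensional space. At $L=2\pi$, where $\mu'=0$, we have $M(L)=-1$ and
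$$
\hat t_2=Ns(s-1)-\tfrac12\Delta^{(N)}(\mathcal C).
$$
So the CG spectrum is the limit, as $L\to2\pi$, of part of the spectrum found above.

Next take $\kappa=0$ and $P=0$; we call this the {\it CG point}. The wave function now depends only on the gaps. Let $D_{jk}=\partial_{y_j}-\partial_{y_k}$ and $W_0=\prod y_j^{2s-1}$. By formula (\ref{form}) of Appendix 1,
\begin{equation}
\hat t_2=\mathcal J+s^2N(N-1),\qquad \mathcal J=-\sum_{j<k}W_0^{-1}D_{jk}\,W_0\,y_jy_k\,D_{jk}. \label{J}
\end{equation}
With $E=\sum y_j\partial_{y_j}$, expansion of the right-hand side gives
$$
\mathcal J=E(E+2Ns-1)-\Big(\sum_jy_j\Big)\sum_j\big(y_j\partial_{y_j}^2+2s\partial_{y_j}\big).
$$
In the realization $X^+=y$, $X^3=2y\partial_y+2s$, $X^-=-y\partial_y^2-2s\partial_y$, this means
$$
\hat t_2=\tfrac12\Delta^{(N)}(\mathcal C)-Ns(s-1).
$$
By (\ref{MR}), the harmonic polynomials of degree $m$ restrict to an eigenspace $\mathcal V_m$ of $\mathcal J$ on $\Sigma$. Its eigenvalue is $m(m+2Ns-1)$ and its dimension is $\binom{m+N-2}{m}$. It consists of the polynomials of degree at most $m$ on $\Sigma$ which are orthogonal, for the weight $W_0$, to those of degree less than $m$.

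\subsection{Classification of the states}

\begin{Proposition}\label{labels}
Fix $N,L,s$. Over the half-plane $\kappa>-\pi^2/L^2$, $P\in\mathbb R$, the joint spectrum is the disjoint union of continuous branches
$$
t_{\vec n}(u;\kappa,P),\qquad \vec n=(n_1,\dots,n_{N-1})\in\mathbb Z_{\ge0}^{N-1},
$$
with the following properties.
\begin{enumerate}
\item At the CG point, the eigenfunctions with $\sum n_j=m$ form an orthogonal basis of $\mathcal V_m$.
\item For $\kappa\ge0$ and every $P$, all zeros of $t_{\vec n}(u)Q(u)$ are simple and purely imaginary, where $Q$ is given by (\ref{Q}). Exactly $n_j$ zeros of $Q$ lie between the $j$-th and the $(j+1)$-th zero of $t_{\vec n}$, ordered by imaginary part.
\end{enumerate}
\end{Proposition}

\pf In Appendix 1 we show that the joint spectrum is a disjoint union of continuous branches, each defined on the whole half-plane. Along a branch, the eigenfunction normalized by $\Psi(0)=1$ varies continuously in $C^\infty$. The distributions $x_+^{a-1}/\Gamma(a)$ are entire in $a$. So the function (\ref{Q}) also varies continuously, uniformly on compact sets of $u$. It is never identically zero.

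Since $i^kt_k$ is real, $\overline{\phi(-\xi)}$ is again a regular solution of (\ref{ode}). It is thus a unimodular multiple of $\phi$. Hence $|Q(-\bar u)|=|Q(u)|$, and likewise $|t(-\bar u)|=|t(u)|$.

In Appendix 3 we prove, for $\kappa>0$ and $P\ne0$, that
\begin{equation}
Q(u)\ne0\quad\mbox{and}\quad|Q(u-1)|\le|Q(u+1)|\qquad\mbox{for }\re u>0. \label{HB}
\end{equation}
By continuity and Hurwitz's theorem, (\ref{HB}) holds for all $\kappa\ge0$ and all $P$. Write
$$
t(u)Q(u)=(u+s)^NQ(u+1)\,[1+S(u)],\qquad S(u)=\frac{(u-s)^NQ(u-1)}{(u+s)^NQ(u+1)}.
$$
The function $S$ is holomorphic near the closed right half-plane. We have $|S|<1$ inside and $|S|=1$ on the imaginary axis, which forces $S'\ne0$ on that axis. Therefore the zeros of $tQ$ are imaginary and simple.

For $\kappa\geq0$ the polynomial $t$ has degree exactly $N$. By Hurwitz's theorem, the numbers $n_j$ of zeros of $Q$ between consecutive zeros of $t$ are constant on the part $\kappa\ge0$ of each branch. We use them as labels. It remains to show that, at the CG point, they put the joint eigenvalues on $\mathcal V_m$ in bijection with the vectors $\vec n$ of sum $m$.

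For an eigenfunction in $\mathcal V_m$, the function $\psi$ is a combination of the monomials $x^a(L-x)^{m-a}$. So $Q$ is a combination of the polynomials $(s+u)_a(s-u)_{m-a}$. If $Q$ has degree $m'$, the expansion of (\ref{bax}) at infinity gives
$$
t_2=m'(m'+2Ns-1)+s^2N(N-1).
$$
Comparison with (\ref{J}) yields $m'=m$. Let $iv_1,\dots,iv_m$ be the zeros of $Q$, with $v_1<\dots<v_m$. Then
$$
S(iv)=(-1)^{N+m}e^{-2iZ(v)},\qquad Z(v)=N\arctan\frac vs+\sum_{l=1}^m\arctan(v-v_l).
$$
As $Z$ is increasing, the $r$-th of the $N+m$ zeros of $tQ$ satisfies
$$
Z(v)=\pi\Big(r-\frac{N+m+1}2\Big).
$$
At $v=v_k$ one term of $Z$ vanishes, so $|Z(v_k)|<(N+m-1)\pi/2$. Hence the first and the last zero belong to $t$, and $\sum n_j=m$. In particular $\vec n$ determines the numbers $Z(v_k)$.

We finish with a variant of the uniqueness argument of Yang and Yang \cite{YY}. Let $v$ and $v'$ be two different sets of roots with the same $\vec n$, and let $Z_v$, $Z_{v'}$ be the corresponding functions. We may assume that $\max_l(v_l-v_l')$ is positive and is attained at $l=k$. Then $v_k>v_k'$ and $v_k-v_l\ge v_k'-v_l'$ for all $l$. This gives $Z_v(v_k)>Z_{v'}(v_k')$, a contradiction.

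Thus $\vec n$ determines $Q$ up to a factor, and therefore $t$. By simplicity there are $\binom{m+N-2}{m}$ joint eigenvalues on $\mathcal V_m$. This is also the number of vectors $\vec n$ of sum $m$, so the labelling is bijective. \epf

\section{Concluding remarks}

For $\kappa\ge0$, Proposition \ref{labels} is an oscillation theorem of Heine-Stieltjes type: at each total momentum there is exactly one quantum peakon state for each vector $\vec n$ of root numbers.

Away from the CG point the eigenvalues are given by exact quantization conditions, as for the periodic Toda chain, and not by a closed formula. No closed formula should be expected, since already for $N=2$ and $\kappa\ne0$ equation (\ref{ode}) is of Heun type.

Three questions are not settled here. For $\kappa<0$ the labels are defined by continuation from the CG point, and we do not describe them by the zeros of $Q$. Hyperbolic CF systems without a finite period, such as peakons on the line, are not covered. Finally, we have extended the undeformed system of \cite{MR}; the analogous extension of its $q$-deformation is not treated.

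\section*{Appendix 1}

Here we prove the spectral properties of $\hat t_2$ used in Propositions \ref{sa} and \ref{labels}.

\medskip
{\it The quadratic form.} The operator $\hat t_2$ is real and symmetric. It is therefore determined by its principal part and by $V=\hat t_21$:
$$
(\Psi,\hat t_2\Psi')=\int_\Sigma W\Big[-\frac12\sum_{j,k}g(|q_j-q_k|)\,\overline{\partial_j\Psi}\,\partial_k\Psi'+V\overline\Psi\Psi'\Big]dy .
$$
Boundary terms are again excluded by continuation in $s$.

On functions of the gaps, $\partial_j=\partial_{y_{j-1}}-\partial_{y_j}$, with indices modulo $N$. Accordingly let $p_j=\eta_{j-1}-\eta_j$, and let $\eta(x)$ be the $L$-periodic step function equal to $\eta_j$ on $(q_j,q_{j+1})$. On $(0,L)$ we have $g''=-2c(L-2x)$. The Fourier coefficients of $g$ are $\int_0^Lg\,e^{-i\omega x}dx=-2\sigma(L)/(\omega^2+4\kappa)$ for $0\ne\omega\in2\pi\mathbb Z/L$. Summation by parts and Fourier expansion give, respectively,
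\begin{align*}
-\frac12\sum_{j,k}g(|q_j-q_k|)\,\bar p_jp_k&=\sum_{j<k}a_{jk}\,y_jy_k|\eta_j-\eta_k|^2\\
&=\frac{\sigma(L)}L\sum_{\omega\ne0}\frac{\omega^2}{\omega^2+4\kappa}\Big|\int_0^L\eta\, e^{-i\omega x}dx\Big|^2 .
\end{align*}
Here $a_{jk}$ is the mean of $c(L-2(x'-x))$ over $x$ in the $j$-th gap and $x'$ in the $k$-th gap. It is smooth on $\Sigma$, and equals $1$ if $\kappa=0$. Since $\kappa>-\pi^2/L^2$, the multipliers $\omega^2/(\omega^2+4\kappa)$ lie between two positive constants. So this form is comparable with its value $\sum_{j<k} y_jy_k|\eta_j-\eta_k|^2$ at $\kappa=0$.

The terms which mix the total momentum with the gaps contain $\sum_j(h_{j+1}-h_j)\eta_j$, where $h_j=\sum_kg(|q_j-q_k|)$ and $h_{N+1}=h_1$. We have $h_{j+1}-h_j=y_jr_j$, with $r_j$ smooth and $\sum y_jr_j=0$. The sum therefore equals $L^{-1}\sum_{j<k}(r_j-r_k)y_jy_k(\eta_j-\eta_k)$.

Identify ${\bf H}_P$ with $L^2(\Sigma,W_0)$ through $\Psi=e^{iP\sum q_j/N}(W_0/W)^{1/2}f(y)$. The form of $\hat t_2$ becomes
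\begin{multline}
\mathfrak t(f,f')=\int_\Sigma W_0\Big[\sum_{j<k}y_jy_k\big(a_{jk}\overline{D_{jk}f}\,D_{jk}f'+b_{jk}\bar f\,D_{jk}f'\\
+\bar b_{jk}\overline{D_{jk}f}\,f'\big)+b_0\bar ff'\Big]dy. \label{form}
\end{multline}
Its coefficients are smooth in $(y,\kappa,P)$. At the CG point, $a_{jk}=1$, $b_{jk}=0$ and $b_0=s^2N(N-1)$.

Write $f=\sum f_m$ with $f_m\in\mathcal V_m$, and set $\|f\|_r^2=\sum(m+1)^{2r}\|f_m\|^2$. These norms together define $C^\infty(\Sigma)$ and its topology. In one direction this follows from the symmetry of $\mathcal J$ on smooth functions. In the other it follows from the Markov and Nikolskii inequalities, which bound each $C^k$ norm of $f_m$ by a power of $m+1$ times $C_k\|f_m\|$.

By the comparison above, $\mathfrak t$ is bounded for $\|\cdot\|_1$ and
\begin{equation}
\mathfrak t(f,f)\ge C^{-1}\|f\|_1^2-C\|f\|^2 . \label{coer}
\end{equation}
Here and below the constants are locally uniform in $(\kappa,P)$. So $\mathfrak t$ defines a self-adjoint operator which is bounded below and has compact resolvent.

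\medskip
{\it Smoothness of the eigenfunctions.} The operator degenerates at the boundary in the manner of the Kimura operators of \cite{EM}. We give a direct argument.

Suppose first that the coefficients in (\ref{form}) are polynomials of degree at most $d$. Integration by parts shows that the operator raises the degree by at most $d+1$. Being Hermitian, the form then satisfies $\mathfrak t(f_m,f_n)=0$ for $|m-n|>d+1$. Smooth coefficients can be approximated uniformly by such polynomials with error $O(d^{-K})$, for every $K$. Consequently
\begin{equation}
|\mathfrak t(f_m,f_n)|\le C_K\frac{(m+1)(n+1)}{(1+|m-n|)^K}\|f_m\|\,\|f_n\|. \label{band}
\end{equation}

Let $f$ be an eigenfunction with eigenvalue $t_2$, and assume $\|f\|_r<\infty$ for some $r\ge1$. Let $\Theta$ act on $\mathcal V_m$ as $\theta_m=\min(m+1,R)^r$. Testing the eigenvalue equation against $\Theta^2f$ gives
$$
\mathfrak t(\Theta f,\Theta f)=t_2\|\Theta f\|^2-\frac12\sum_{m,n}(\theta_m-\theta_n)^2\,\mathfrak t(f_m,f_n).
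$$
By the mean value theorem,
$$
(\theta_m-\theta_n)^2(m+1)(n+1)\le r^2(1+|m-n|)^{r+1}(m+1)^r(n+1)^r .
$$
With (\ref{band}), this bounds the double sum by $C\|f\|_r^2$, independently of $R$. Using (\ref{coer}) and letting $R\to\infty$, we get
\begin{equation}
\|f\|_{r+1}^2\le C_r(1+|t_2|)\|f\|_r^2 . \label{boot}
\end{equation}
Starting from $r=1$, we conclude that $f$ is smooth. This completes the proof of Proposition \ref{sa}.

\medskip
{\it Dependence on the parameters.} We may now use the simplicity proved in Proposition \ref{main}. Fix $(\kappa,P)$ and a number $R$ which is not an eigenvalue of $\hat t_2$. By the min-max principle, the number of joint eigenvalues with $t_2<R$ is the same at all nearby parameters.

Take a sequence of parameters tending to $(\kappa,P)$. By (\ref{coer}) and (\ref{boot}), the orthonormal families of joint eigenfunctions with $t_2<R$ have a subsequence converging in $C^\infty$. The limit is an orthonormal family of joint eigenfunctions at $(\kappa,P)$. By simplicity it contains each eigenfunction with $t_2<R$ exactly once, up to a phase. So this part of the spectrum consists locally of disjoint continuous branches, with continuous eigenfunctions.

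Follow one branch along a smooth path with parameter $\epsilon$, and let $f_\epsilon$ be its normalized eigenfunction. The identity
$$
\big(t_2(\epsilon')-t_2(\epsilon)\big)(f_\epsilon,f_{\epsilon'})=(\mathfrak t_{\epsilon'}-\mathfrak t_\epsilon)(f_\epsilon,f_{\epsilon'})
$$
and (\ref{coer}) give $|dt_2/d\epsilon|\le C(1+|t_2|)$. So $t_2$ stays bounded, and the branch continues along the whole path. The parameter half-plane is simply connected. By the monodromy theorem every branch extends uniquely to all of it.

\section*{Appendix 2}

Here we prove Lemma \ref{conv}. Choose $\delta>0$ so that $\sigma(x)/x$ has no zero with $-\delta\le\re x\le L+\delta$ and $|\im x|\le\delta$. Put
$$
U=\{q\in\mathbb C^N:\ -\delta<\re(q_k-q_j)<L,\ \ |\im(q_k-q_j)|<\delta\ \mbox{ for }j<k\}.
$$
In $U$ the functions $\Pi_I$ vanish only on the diagonals $q_j=q_k$.

\medskip
{\it Reduction to first order.} Let $\Omega$ be the set of $(r,q)\in\mathbb C\times\mathbb C^N$ such that $rq\in U$ and $q$ lies on no diagonal. Write the equations $(\hat t_k-t_k)\Psi=0$ for the function $\Psi^r(q)=\Psi(rq)$, and multiply them by $r$. By (\ref{tk}) their coefficients are holomorphic, also at $r=0$. Their principal symbols are
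$$
\sum_{|I|=k}r^{1-k}\,\Pi_I(rq)\prod_{i\in I}p_i,\qquad k=1,\dots,N,
$$
and every coefficient $r^{1-k}\Pi_I(rq)$ is nonzero on $\Omega$.

These symbols have no common zero $p\ne0$ in $\mathbb C^N$. Indeed, if $p$ has exactly $k$ nonzero components, the $k$-th symbol has exactly one nonzero term. By Macaulay's theorem, $N$ forms of degrees $1,\dots,N$ in $N$ variables with no common zero other than $0$ generate all forms of degree $d=N(N-1)/2+1$. The multipliers can be chosen locally holomorphic in $(r,q)$, since a surjective holomorphic matrix has local holomorphic right inverses.

The equations thus express every derivative of $\Psi^r$ of order $d$ through derivatives of lower order. Also $r\partial_r\Psi^r=\sum q_j\partial_j\Psi^r$. Locally on $\Omega$, the vector $Y=(\partial^\alpha\Psi^r)_{|\alpha|<d}$ therefore satisfies
\begin{equation}
\partial_jY=G_j(r,q)Y,\qquad r\partial_rY=G(r,q)Y, \label{pfaff}
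\end{equation}
with holomorphic matrices $G_j$, $G$. This applies to holomorphic, smooth and formal solutions alike.

\medskip
{\it Proof of (ii).} Let $q$ be an interior point of $\mathcal A$. Then $(r,q)\in\Omega$ for $0\le r\le1$, and (\ref{pfaff}) gives $|Y(1,q)|\le r^{-C}|Y(r,q)|$. If the Taylor series at $0$ vanishes, the right-hand side tends to zero with $r$.

\medskip
{\it Convergence.} For the formal solution write $Y=\sum Y_n(q)r^n$ and $G=\sum G^{(n)}(q)r^n$. Then
$$
(n-G^{(0)})Y_n=\sum_{k\ge1}G^{(k)}Y_{n-k}.
$$
Cauchy's estimates and induction give $|Y_n(q)|\le C^{n+1}$, locally uniformly off the diagonals. The torus $\{|q_j|=j,\ j=1,\dots,N\}$ is compact and meets no diagonal. So $|\Psi_n|\le C^{n+1}$ on this torus, and on the corresponding polydisc by the maximum principle. The series therefore converges near $0$.

\medskip
{\it Continuation.} Let $U'$ be $U$ minus the diagonals. Integrating (\ref{pfaff}), with $r=1$, along segments extends any germ of solution to a ball in $U'$ of locally uniform radius. Hence solutions continue along all paths in $U'$. Continuation along the rays from $0$ defines a holomorphic function $\Psi$ on $U'$, which agrees with the series near $0$.

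Let $q^0\in U$ lie on exactly one diagonal, say $q_j=q_k$. Near the segment $\{rq^0:\epsilon\le r\le1\}$, expand $\Psi$ in a Laurent series in $q_k-q_j$. For small $\epsilon$ the coefficients of the negative powers vanish near $\epsilon q^0$. They therefore vanish identically, and $\Psi$ is holomorphic at $q^0$. The points on more than one diagonal form an analytic set of codimension two, across which $\Psi$ extends by Riemann's second extension theorem. This proves (i). \epf

\section*{Appendix 3}

Here we prove (\ref{HB}) for $\kappa>0$ and $P\ne0$. Put $\ell=L\sqrt\kappa$.

\medskip
{\it An integral representation.} The bound in Proposition \ref{main}(c) and the recursion (\ref{bax}) give $|Q(u)|\le Ce^{C|\re u|+\pi|\im u|}$, where we may take $C>\ell$. By P\'olya's theorem \cite{Boas}, the Borel transform $F(\eta)=\sum Q^{(n)}(0)\eta^{-n-1}$ is holomorphic outside the rectangle $|\re\eta|\le C$, $|\im\eta|\le\pi$, and
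$$
Q(u)=\frac1{2\pi i}\oint e^{u\eta}F(\eta)\,d\eta .
$$
Equation (\ref{bax}) says that $\oint e^{u\eta}\,\mathcal RF\,d\eta=0$ for all $u$, so $\mathcal RF$ is entire. Here
\begin{align*}
\mathcal R&=(-1)^Nt(-\partial_\eta)-e^\eta(\partial_\eta+1-s)^N-e^{-\eta}(\partial_\eta-1+s)^N\\
&=2(\cosh\ell-\cosh\eta)\,\partial_\eta^N-\big(t_1+2N(1-s)\sinh\eta\big)\partial_\eta^{N-1}+\cdots
\end{align*}
In the strip $|\im\eta|<2\pi$ the only singular points of $\mathcal R$ are $\pm\ell$. Hence $F$ extends holomorphically to the complement of $[-\ell,\ell]$. The points $\pm\ell$ are regular singular, with exponents $0,\dots,N-2$ and
$$
\beta_\pm=Ns-1\mp\frac{iP}{2\sqrt\kappa}.
$$
As $\beta_\pm$ is not an integer, the power series recursion at $\pm\ell$ is solvable for any holomorphic right-hand side, with $N-1$ free coefficients. So near $\pm\ell$ the function $F$ is a holomorphic function plus a multiple of the Frobenius solution of exponent $\beta_\pm$.

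Since $\re\beta_\pm>-1$, we may collapse the contour onto the segment:
$$
Q(u)=\int_{-\ell}^{\ell}e^{u\eta}(\ell-\eta)^{\beta_+}(\ell+\eta)^{\beta_-}h(\eta)\,d\eta ,
$$
with $h$ analytic on $[-\ell,\ell]$. Near each end, the jump of $F$ is a multiple of the Frobenius solution. The multiple is nonzero because $Q\ne0$. Thus $h(\pm\ell)\ne0$.

\medskip
{\it The zeros lie in a strip.} Let $\re u\ge0$ and $|u|\ge1$. If $k$ is smooth and supported in $[0,a)$, and $\re\beta>-1$, then
$$
\int_0^\infty e^{ux}x^\beta k\,dx=O\big(|u|^{-\re\beta-1}e^{a\re u}\big),\qquad
\int_0^\infty e^{-ux}x^\beta k\,dx=O\big(|u|^{-\re\beta-1}\big).
$$
To see this, cut smoothly at $x\approx1/|u|$ and integrate the outer part by parts repeatedly. The second bound also holds when $k$ decreases rapidly with all its derivatives.

Separate the two ends in the integral for $Q$ by a smooth partition of unity. At $-\ell$ use the first bound, with $a<2\ell$. At $\ell$ write $k(x)=k(0)e^{-x}+xk_1(x)$, integrate the first term exactly, and use the second bound for the other. Since $\re\beta_+=\re\beta_-$, we obtain
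$$
Q(u)=e^{\ell u}u^{-\beta_+-1}\left[C_++O(|u|^{-1})+O\big(e^{-(2\ell-a)\re u}\big)\right],\qquad C_+\ne0 .
$$
So $Q$ has no zero with $\re u$ large. Its zeros are symmetric under $u\to-\bar u$. Hence there is a least $\Delta\ge0$ such that they all lie in $|\re u|\le\Delta$.

\medskip
{\it The strip has width zero.} We use an inequality of the kind introduced by de Bruijn \cite{dB}. Up to a constant, $Q$ is real on the imaginary axis. Group its zeros off that axis into pairs $ia\pm b$. The exponential factors in its Hadamard product then have the same modulus at $u+1$ and at $u-1$.

Let $u=x+iy$ with $x>0$. An imaginary zero $ia$ satisfies $|u+1-ia|\ge|u-1-ia|$. For a pair, put $p(u)=(u-ia)^2-b^2$. Then
$$
|p(u+1)|^2-|p(u-1)|^2=8x\left[x^2+(y-a)^2+1-b^2\right].
$$
Therefore $|Q(u-1)|\le|Q(u+1)|$ whenever $x>0$ and $x^2\ge\Delta^2-1$.

Suppose that $\Delta>0$. Take a zero $u_0$ whose real part is so close to $\Delta$ that this inequality applies and $Q(u_0+1)\ne0$. Then
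$$
|(u_0+s)^NQ(u_0+1)|>|(u_0-s)^NQ(u_0-1)|,
$$
which contradicts (\ref{bax}). Hence $\Delta=0$, and (\ref{HB}) follows. \epf

\end{document}
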